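\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\nat}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\UA}{\mathbin{\mathcal U\forall}}
\newcommand{\UE}{\mathbin{\mathcal U\exists}}
\newcommand{\coal}{\langle\!\langle A\rangle\!\rangle}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\Lev}{\mathrm{Level}}
\newcommand{\cT}{\mathsf T}
\newcommand{\cS}{\mathsf S}

\title{\bf Monadic Second-Order Logic and Games\\ for Synchronization Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of nodes of a tree is synchronizing if it contains a whole level.
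Adding this predicate to monadic second-order logic (MSO) destroys Rabin's decidability theorem.
We prove that the existential fragment survives: satisfiability is decidable for arbitrary Boolean combinations of MSO formulas and the predicates ``$X$ contains a level'' and ``$X$ contains infinitely many levels''.
The proof is a reduction to Petri net reachability.
We use it to answer the question, raised by Chatterjee and Doyen, of which synchronization operators can be placed under a strategy quantifier.
All operators of their logic can, in any Boolean combination and together with arbitrary regular tree properties, with one exception.
The negation of the existential until is undecidable on its own.
Finally, we determine exactly which prefixes of time and path quantifiers have a decidable synthesis problem.
\end{abstract}

\section{Introduction}

Rabin's theorem~\cite{Rabin} states that MSO is decidable on the infinite tree.
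A strategy in a finite game is a set of nodes of a tree, so the theorem also solves the synthesis problem for every regular branching-time specification.

Synchronization lies outside this theory.
The property that all computations are in a good state at one common time is not regular, and MSO with a predicate for equal depth is undecidable~\cite[Theorem~11.6]{Thomas90}.
Chatterjee and Doyen~\cite{CD} asked how synchronization can be expressed in a decidable logic.
Their logic CTL+Sync exchanges the time and path quantifiers of CTL, and has a decidable model-checking problem on Kripke structures.
They left open its extension to the expressive power of CTL*, and to game logics such as ATL~\cite{AHK}.

Two earlier lines of work give partial answers.
First, the equal-depth predicate is harmless if set quantifiers range only over chains~\cite{Thomas92,STW}.
This handles a fixed system, but a strategy is not a chain.
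Second, synchronization times can be regarded as the choices of a blind agent.
Such choices may be quantified \emph{outside} the quantifiers of better informed agents, as in the hierarchical fragments of quantified CTL and of strategy logic~\cite{BMM,BMMRV}; see also~\cite{DMS} for Markov decision processes and~\cite{FHHT} for hyperproperties.
This handles strategies that must \emph{achieve} synchronization.
It does not handle strategies that must \emph{prevent} it, because a universal time quantifier then lies \emph{inside} the strategy quantifier.
In that case the set of states on a level is no longer enough information, and one has to count nodes.

\paragraph*{Contributions}
Our main result extends Rabin's theorem to synchronization and its negation (Theorem~\ref{thm:main}).
Satisfiability is decidable for Boolean combinations of MSO formulas and of the predicates $F\forall(X)$ and $GF\forall(X)$, which say that $X$ contains one level, respectively infinitely many levels.
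Every satisfiable formula has a regular model.
In particular, one can decide whether a regular tree language contains a tree with a marked node on every level.

The nodes of a level all move at once.
This resembles a counter system with transfers, for which recurrence properties are undecidable~\cite{RMayr}.
The main observation is that a node whose branch has just repeated a state can be made to wait.
This lets an ordinary Petri net simulate the lock-step evolution exactly (Lemma~\ref{lem:vass}).
A second lemma turns the parity condition on unboundedly many branches into a condition on one finite loop (Lemma~\ref{lem:loop}).
Reducing acceptance of infinite objects to Petri net reachability through a loop follows the treatment of infinite data words in~\cite{BDMSS}.

In Section~\ref{sec:atl} we obtain a game logic that contains ATL* and every operator of~\cite{CD}.
Its model-checking problem is decidable as long as the operator $\UE$ is not negated under its strategy quantifier, and it is undecidable for the single formula $\coal\lnot(p\UE q)$ (Theorem~\ref{thm:atl}).
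In Section~\ref{sec:prefix} we classify all prefixes of time and path quantifiers under a strategy quantifier.
There are two decidable classes and seven minimal undecidable prefixes (Theorem~\ref{thm:prefix}).
It follows that exactly one of the twelve operators obtained by exchanging quantifiers in ATL is undecidable.

\section{MSO + Synchronization}\label{sec:mso}

Fix $D=\{1,\dots,d\}$.
The \emph{nodes} are the words in $D^*$, and \emph{level} $\ell$ is the set $D^\ell$.
MSO formulas have the $d$ successor relations and quantify over nodes and over sets of nodes.
A labelling of $D^*$ is \emph{regular} if it has finitely many distinct subtrees.

\subsection{Syntax and semantics}

For a set $X\subseteq D^*$, let
\begin{itemize}
\item $F\forall(X)$ hold if $D^\ell\subseteq X$ for some $\ell$;
\item $GF\forall(X)$ hold if $D^\ell\subseteq X$ for infinitely many $\ell$.
\end{itemize}
A formula of \emph{$\exists$MSO+Sync} has the form $\exists X_1\dots\exists X_n\,\beta$.
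Here $\beta$ is a Boolean combination of atoms $F\forall(X_i)$, atoms $GF\forall(X_i)$, and \emph{arbitrary} MSO formulas.
Any MSO-definable set can be used as the argument of an atom, by naming it with a new variable.
We use two abbreviations.
\begin{itemize}
\item $G\exists(X)$ is $\lnot F\forall(D^*\setminus X)$. It says that $X$ meets every level.
\item $\Lev(Z)$ is ``$Z$ is an antichain and $F\forall(Z)$''. It says that $Z$ is a level.
\end{itemize}
For a level $Z$, let $Z^<$ and $Z^>$ be the sets of nodes on earlier and on later levels.
Both are MSO-definable from $Z$.

\begin{remark}
Two nodes have equal depth if and only if they belong to a common set $Z$ with $\Lev(Z)$.
Hence the logic becomes undecidable if $F\forall$ may occur under arbitrary quantifiers~\cite[Theorem~11.6]{Thomas90}.
\end{remark}

\subsection{Satisfiability}

An \emph{automaton} is a tuple $\A=\langle Q,q_I,\Delta,\Omega\rangle$, where $Q$ is finite, $q_I\in Q$, $\Delta\subseteq Q\times Q^d$, and $\Omega:Q\to\nat$ assigns priorities.
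A \emph{run from $q$} is a map $\rho:D^*\to Q$ with $\rho(\varepsilon)=q$ and $(\rho(x),\rho(x1),\dots,\rho(xd))\in\Delta$ for all $x$.
It is \emph{accepting} if, on every branch, the least priority seen infinitely often is even.
A \emph{VASS} is a finite control with counters in $\nat$.
Its transitions add integer vectors to the counters, which must remain nonnegative.
We use the following classical results.
\begin{itemize}
\item For an MSO formula $\varphi(X_1,\dots,X_n)$ one can compute finitely many automata, each with subsets $Q_1,\dots,Q_n$ of its states, such that the models of $\varphi$ are exactly the tuples $(\rho^{-1}(Q_1),\dots,\rho^{-1}(Q_n))$ for $\rho$ an accepting run from the initial state of one of them~\cite{Rabin,Thomas97}.
\item An alternating parity automaton on infinite words can be converted into a nondeterministic B\"uchi automaton~\cite{MS}.
\item It is decidable whether one configuration of a VASS is reachable from another~\cite{EMayr,Kosaraju}.
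\end{itemize}

The counting in the proof is described by \emph{token systems} $\langle P,R,\C\rangle$.
Here $P$ is a finite set of states and $\C$ is a family of subsets of $P$.
The finite set $R$ consists of \emph{rules} $p\to p_1\dots p_r$ with $r\ge0$, and is closed under deleting states from right-hand sides.
A \emph{covering forest of height $h\ge1$} is a finite $P$-labelled forest with levels $0,\dots,h$ such that
\begin{itemize}
\item every node on a level $\ell<h$ forms a rule with its children, and
\item every level $\ell<h$ contains a state of every $C\in\C$.
\end{itemize}
For $m,m'\in\nat^P$, write $m\Rightarrow m'$ if some covering forest has the multiset $m$ on its first level and $m'$ on its last.

A relation between vectors is \emph{VASS-definable} if it is given by a VASS with disjoint sets of input and output counters, in the following sense.
The pair $(m,m')$ is in the relation if and only if the VASS can go from its start state, with input $m$ and all other counters zero, to its final state, with output $m'$ and all other counters zero.
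Such relations are effectively closed under composition.
Run the two VASS in sequence, identifying the output of the first with the input of the second and keeping all other counters disjoint.
The remaining counters of the first VASS are not touched after it stops, so it suffices to test them for zero at the very end.

\begin{theorem}\label{thm:main}
It is decidable whether a formula of $\exists$MSO+Sync holds.
If it holds, then it has regular witnesses $X_1,\dots,X_n$.
\end{theorem}

\begin{proof}
The proof uses Lemmas~\ref{lem:loop} and~\ref{lem:vass}, which are established after it.

{\bf Normal form}.
Put $\beta$ in disjunctive normal form and treat each disjunct separately.
The literal $\lnot F\forall(X)$ is $G\exists(D^*\setminus X)$.
The literal $\lnot GF\forall(X)$ is equivalent to
\[
\exists Z\,\bigl(\Lev(Z)\land G\exists((D^*\setminus X)\cup Z^<)\bigr).
\]
After translating the MSO part into automata, we are left with the following problem.
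Given $\A$ and families $\E,\I,\C$ of subsets of $Q$, decide whether there is a \emph{solution}.
A solution is an accepting run from $q_I$ such that
\begin{itemize}
\item[(E)] for each $X\in\E$, some level has all its states in $X$;
\item[(I)] for each $X\in\I$, infinitely many levels have all their states in $X$;
\item[(C)] for each $C\in\C$, every level has a state in $C$.
\end{itemize}
We may assume that $Q\in\C$.
By Lemma~\ref{lem:loop}, if there is a solution then there is a regular one, which gives the second claim.

{\bf Schedules}.
A \emph{schedule} is an infinite word $\alpha=\alpha_0\alpha_1\dots$ over the alphabet $2^Q$.
The letter $Q$ is called \emph{blank} and written $\Box$.
A run \emph{obeys} $\alpha$ if, for each $\ell$, its states on level $\ell$ belong to $\alpha_\ell$.
A pair $(u,v)$ of finite words, with $v$ nonempty, is \emph{admissible} if
\begin{itemize}
\item $uv$ has at most $|\E|+|\I|$ non-blank letters,
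\item each $X\in\E$ includes a letter of $u$, and
\item each $X\in\I$ includes a letter of $v$.
\end{itemize}
A run that obeys $uv^\omega$ for an admissible pair satisfies (E) and (I).

Let $\Win(\alpha)$ be the set of states from which some accepting run obeys $\alpha$.
We call $q$ \emph{winning on level $\ell$} if $q\in\Win(\alpha_\ell\alpha_{\ell+1}\dots)$.
Note that $\Win(\alpha)\subseteq\alpha_0$.

For each $q$, the set $\{\alpha\mid q\in\Win(\alpha)\}$ is recognized by an alternating parity automaton.
This automaton checks that its state belongs to the current letter, and then chooses a transition of $\Delta$ existentially and a direction universally.
Convert these automata into B\"uchi automata.
The \emph{profile} of a finite word records, in each of them, which pairs of states the word connects, and which pairs it connects through an accepting state.
Profiles form a finite monoid, so we can compute $M\ge1$ such that the profile of $\Box^M$ is idempotent.
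Then:
\begin{quote}
$(*)$ $\Win(\alpha)$ does not change when finitely or infinitely many disjoint factors $\Box^{hM}$, $h\ge1$, are replaced by factors $\Box^{h'M}$, $h'\ge1$.
\end{quote}

Cut each of $u$ and $v$ into \emph{segments}.
A maximal block of at least $2M$ blanks is cut into a \emph{stretch} $\Box^{hM}$ with $h\ge1$, followed by between $M$ and $2M-1$ single blanks.
Every other letter is a segment by itself.
The \emph{shape} of $(u,v)$ is obtained by forgetting the lengths of the stretches.
Admissible pairs have finitely many shapes, which can be listed.

Fix a shape.
By $(*)$, the winning states of $uv^\omega$ at the start and at the end of a segment do not depend on the lengths of the stretches.
At offset $n$ in a stretch, including its two ends, the remaining schedule is $\Box^{r}\Box^{aM}\alpha'$, where $r=(-n)\bmod M$ and $a\ge1$.
This holds because the stretch is followed by at least $M$ blanks.
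So the winning states there depend only on $n\bmod M$.
All these sets are the same in every copy of $v$.
They can be computed by testing ultimately periodic words against the B\"uchi automata.

{\bf A token system for each segment}.
A stretch has \emph{layers} $r\in\mathbb Z/M\mathbb Z$, and $W^r$ is the set of winning states at offsets congruent to $r$.
A single letter has layers $0$ and $1$, and $W^0,W^1$ are the winning states before and after it.
A \emph{colour} is $\cT$ (temporary), $\cS$ (side), or a priority of $\A$.
The states of the token system are the triples $(q,r,c)$ with $q\in W^r$ and $c$ a colour.

Take a transition $(q,q_1,\dots,q_d)\in\Delta$ with $q\in W^r$ and all $q_a\in W^{r+1}$; for a single letter, only $r=0$ is allowed.
It gives a rule from $(q,r,c)$ to every subsequence of $q_1,\dots,q_d$, placed in layer $r+1$ and coloured as follows.
\begin{itemize}
\item If $c$ is $\cT$ or $\cS$, every child has colour $c$.
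\item If $c$ is a priority, at most one child $q_a$ has colour $\min(c,\Omega(q_a))$, and all other children have colour $\cS$.
\end{itemize}
The sets in $\C$ are lifted to triples through the first component.

The \emph{relation of the segment} is $\Rightarrow$, restricted to inputs in layer $0$ and to outputs in layer $0$ (for a stretch) or layer $1$ (for a letter).
We view it as a relation between multisets of pairs $(q,c)$.
If the output is nonempty, the height of the forest is a positive multiple of $M$ for a stretch, and is $1$ for a letter.
Let $\Rightarrow_u$ and $\Rightarrow_v$ be the compositions of these relations along $u$ and along $v$.
If $u$ is empty, $\Rightarrow_u$ is the identity.

We claim that there is a solution if and only if, for some admissible shape, there are $a,b\in\nat^Q$ and a multiset $m$ such that
\begin{align}
(q_I,\cT)\ &\Rightarrow_u\ \textstyle\sum_q (a(q)+b(q))\cdot(q,\cT),\label{eq:1}\\
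\textstyle\sum_q a(q)\cdot(q,\Omega(q))+b(q)\cdot(q,\cT)\ &\Rightarrow_v\ m,\label{eq:2}\\
\textstyle\sum_{c\text{ even}}m(q,c)\ge a(q)\quad&\text{and}\quad m(q,\cS)\ge b(q)\quad\text{for all }q.\label{eq:3}
\end{align}

{\bf From a solution to (\ref{eq:1})--(\ref{eq:3})}.
Take $\rho$, $(u,v)$, $F$ and $\gamma$ from Lemma~\ref{lem:loop}.
Every state of $\rho$ is winning on its level, as its own subtree shows.
Let $a$ count the states of the nodes in $F$, and let $b$ count the states of the other nodes on level $|u|$.
Colouring levels $0$ to $|u|$ with $\cT$ gives (\ref{eq:1}).

Now colour levels $|u|$ to $|uv|$.
On the path from each $x\in F$ to $\gamma(x)$, use the least priority seen since $x$.
Colour the other descendants of $F$ with $\cS$, and the remaining nodes with $\cT$.
This gives (\ref{eq:2}).
For $x\in F$, the node $\gamma(x)$ has an even colour.
For $x\notin F$, the node $\gamma(x)$ descends from some $y\in F$ and differs from $\gamma(y)$, so it has colour $\cS$.
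Since $\gamma$ is injective and preserves states, (\ref{eq:3}) follows.

{\bf From (\ref{eq:1})--(\ref{eq:3}) to a solution}.
All multisets involved are nonempty, because $Q\in\C$ and (\ref{eq:3}) holds.
The heights of the forests therefore determine a pair $(u,v)$ of the given shape.

Take the tree given by (\ref{eq:1}), and put below it infinitely many copies of the forest given by (\ref{eq:2}).
On the last level of each copy, use (\ref{eq:3}) to select, for each $q$, exactly $a(q)$ nodes with state $q$ and an even colour, and $b(q)$ nodes with state $q$ and colour $\cS$.
Identify the former with the roots $(q,\Omega(q))$ of the next copy, and the latter with its roots $(q,\cT)$.

Every rule comes from a transition of $\A$ whose targets are all winning.
So we can attach an accepting run, obeying the rest of $uv^\omega$, at each deleted child and at each node that was not selected.
The result is a run from $q_I$.
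It obeys $uv^\omega$ because all its states are winning, and it satisfies (C) because the forests are covering.

A branch that enters an attached run is accepting.
Consider a branch that crosses every copy.
Descendants of a root of colour $\cT$ are never selected, so the branch enters every copy at a root coloured by a priority.
It therefore leaves every copy at a node of even colour, which means that its least priority in that copy is even.
Hence this branch is accepting too, and the claim is proved.

{\bf Deciding (\ref{eq:1})--(\ref{eq:3})}.
By Lemma~\ref{lem:vass}, the relations $\Rightarrow_u$ and $\Rightarrow_v$ are VASS-definable.
Build a VASS that does the following.
\begin{enumerate}
\item Run the VASS for $\Rightarrow_u$ on the input $(q_I,\cT)$.
\item Move each output unit $(q,\cT)$ to the input $(q,\Omega(q))$ or $(q,\cT)$ of the VASS for $\Rightarrow_v$. Record the choice by incrementing a new counter $a(q)$ or $b(q)$, respectively.
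\item Run the VASS for $\Rightarrow_v$.
\item Repeatedly decrement either $a(q)$ together with an output $(q,c)$ for an even $c$, or $b(q)$ together with the output $(q,\cS)$, or an output alone.
\end{enumerate}
This VASS can finish with all counters zero if and only if (\ref{eq:1})--(\ref{eq:3}) can be satisfied.
So one reachability query for each shape decides the problem.
\end{proof}

The first lemma folds a solution into a loop.
In this loop, every node needed for the next iteration descends from a node that reproduces itself.

\begin{lemma}\label{lem:loop}
If there is a solution, then there are a regular solution $\rho$, an admissible pair $(u,v)$ such that $\rho$ obeys $uv^\omega$, a set $F\subseteq D^{|u|}$, and an injection $\gamma:D^{|u|}\to D^{|uv|}$, such that:
\begin{itemize}
\item for every $x$, the node $\gamma(x)$ has the same state as $x$ and descends from a node of $F$;
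\item for every $x\in F$, the node $\gamma(x)$ descends from $x$, and the least priority on the path from $x$ to $\gamma(x)$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
We use the characterization of acceptance by signatures~\cite{EJ,Wal}.
A \emph{signature} is a tuple of ordinals indexed by the odd priorities in increasing order.
Signatures are well ordered lexicographically.
Write $\ge_c$ for the lexicographic comparison of the components with index at most $c$.
A run is accepting if and only if its nodes can be given signatures such that, whenever $y$ is a child of $x$ and $x$ has priority $c$, we have $\sig(x)\ge_c\sig(y)$, strictly if $c$ is odd.

Let $\rho_0$ be a solution, equipped with signatures.
Choose levels $\ell_0<\ell_1<\dots$ that carry the same set of states.
Choose them so that each $X\in\E$ is witnessed before $\ell_0$, and each $X\in\I$ is witnessed in every interval $[\ell_s,\ell_{s+1})$.

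With each of these levels associate two objects: the multiset of pairs (state, signature) of its nodes, and the vector that gives the least signature of each of its states.
Compare pairs by equality of states and by the order of signatures.
By Higman's lemma~\cite{Higman}, and since finite products of well-quasi-orders are well-quasi-orders, two of the levels $i<j$ satisfy the following.
\begin{itemize}
\item There is an injection $g:D^i\to D^j$ with $\rho_0(g(x))=\rho_0(x)$ and $\sig(g(x))\ge\sig(x)$.
\item For each state, its least signature on level $j$ is at least its least signature on level $i$.
\end{itemize}
Define $h:D^j\to D^i$ by $h(g(x))=x$, and by sending every other node to a node of least signature with the same state.
Then $h$ is onto, preserves states, and does not increase signatures.

Redirect each edge that enters a node $y$ of level $j$ to $h(y)$, and unfold.
Formally, let $\kappa(\varepsilon)=\varepsilon$.
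For $a\in D$, let $\kappa(xa)=\kappa(x)a$ if $|\kappa(x)|<j-1$, and $\kappa(xa)=h(\kappa(x)a)$ otherwise.
Then $\rho=\rho_0\circ\kappa$ is a regular run, and the signatures $\sig\circ\kappa$ show that it is accepting.

Let $N=j-i$.
The map $\kappa$ is the identity on the levels before $j$.
Since $h$ is onto, $\kappa$ maps level $i+tN+r$ onto level $i+r$ for all $t\ge0$ and $0\le r<N$.
These two levels therefore carry the same set of states, and $\rho$ is a solution.

Write $g(x)=f(x)w(x)$ with $f(x)\in D^i$ and $w(x)\in D^N$.
Define
\[
g_0(x)=x,\qquad g_{t+1}(x)=g_t(f(x))\,w(x).
\]
By induction, $g_t(x)$ lies on level $i+tN$, descends from $f^t(x)$, and satisfies $\kappa(g_t(x))=x$.
In particular $g_t$ is injective, and $\rho$ has the same subtree at $g_t(x)$ as at $x$.

Choose $e\ge1$ such that $f^e\circ f^e=f^e$.
Let $\gamma=g_e$, and let $F$ be the set of fixed points of $f^e$.
Each $\gamma(x)$ descends from $f^e(x)$, which is in $F$.
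For $x\in F$, write $\gamma(x)=xw$.
The branch $xw^\omega$ repeats the states of the path from $x$ to $\gamma(x)$ forever, so the least priority on this path is even.

Finally, let $u$ and $v$ have lengths $i$ and $eN$.
Put each $X\in\E$ at one witnessing level before $i$, and each $X\in\I$ at one witnessing level in $[i,j)$.
Take intersections if levels coincide, and put blanks elsewhere.
This pair is admissible, and $\rho$ obeys $uv^\omega$.
\end{proof}

The second lemma removes the lock-step.
A VASS cannot force a token to move, so we store only tokens that are allowed to be late.

\begin{lemma}\label{lem:vass}
The relation $\Rightarrow$ of a token system is effectively VASS-definable.
\end{lemma}

\begin{proof}
Let $n=|P|$ and $K=(n+1)!$.
A \emph{piece} is a $P$-labelled tree of depth at most $n$ with three kinds of nodes.
\begin{itemize}
\item An \emph{expanded node} forms a rule with its children. The root is expanded.
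\item An \emph{inner exit} is a leaf that has a proper ancestor with the same state.
\item A \emph{final exit} is a leaf with no further requirement.
\end{itemize}
There are finitely many pieces.

{\bf The VASS}.
Besides its input and output counters, the VASS has a counter $(p,r)$ for each $p\in P$ and $r\in\mathbb Z/K\mathbb Z$.
It goes through levels $t=0,\dots,h$, where $h\ge1$ is guessed on the fly.
Its control stores $t\bmod K$, whether $t=0$, and the countdown $\min(h-t,n+1)$.
For each $C\in\C$, it also stores which of the levels $t,\dots,t+n$ are already known to meet $C$.

On a level $t<h$, the VASS may \emph{fire} any number of pieces.
A piece can be fired if its final exits have depth $h-t$ and its other nodes have smaller depth.
Firing a piece with root state $p$ has the following effects.
\begin{itemize}
\item It decrements the input counter $p$ if $t=0$, and the counter $(p,t\bmod K)$ otherwise.
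\item It increments $(p',(t+\delta)\bmod K)$ for each inner exit with state $p'$ and depth $\delta$.
\item It increments the output counter $p'$ for each final exit with state $p'$.
\item For each expanded node of depth $\delta$ with state in $C$, it records that level $t+\delta$ meets $C$.
\end{itemize}
The VASS may pass from $t$ to $t+1$ only if level $t$ is known to meet every $C\in\C$.
It stops at $t=h$.

{\bf From forests to runs}.
Start a piece at each root of a covering forest.
Along each path, stop at the first node that lies on level $h$ or repeats a state of this path within the piece.
This node is a final exit if it lies on level $h$.
Otherwise it is an inner exit, and a new piece starts there.
A path with $n+1$ nodes repeats a state, so pieces have depth at most $n$.
Each node before level $h$ is expanded in exactly one piece.
Firing every piece on the level of its root gives the required run.

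{\bf From runs to forests}.
Consider a run that ends with all counters zero, except for the outputs.
Match each increment of a counter $(p,r)$ with a later decrement of the same counter, bijectively.
Suppose that a piece fired on level $t$, with an inner exit of depth $\delta$, is matched with a piece fired on level $t'$.
Then $t'\ge t$ and $t'\equiv t+\delta\pmod K$.
Since $1\le\delta<K$, the gap $t'-(t+\delta)$ is a nonnegative multiple of $K$.

The exit has an ancestor with the same state, at a distance $c\le n$, and $c$ divides $K$.
Fill the gap by repeating the path from this ancestor to the exit, without its side children.
This uses rules of $R$, because $R$ is closed under deletion.
Doing so for every inner exit assembles the pieces into a forest of height $h$, with each piece on the level where it was fired.
Its first and last levels are the input and the output.
It is covering because of the check made on each level.
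\end{proof}

\section{ATL + Synchronization}\label{sec:atl}

A \emph{game} has a finite set $T$ of states labelled by propositions.
Each state has a nonempty set of \emph{moves}, which are nonempty subsets of $T$.
The player chooses a move, and the opponent chooses the next state in it.
A concurrent game structure~\cite{AHK} and a coalition $A$ define such a game: a move is the set of successors compatible with a joint action of $A$.
Strategies are deterministic and may depend on the whole history.
The \emph{outcome} of a strategy is the tree of histories consistent with it.

We recall the operators of~\cite{CD}, evaluated at the root of an outcome.
\begin{itemize}
\item $\psi_1\UA\psi_2$ holds if, for some $k$, all nodes on level $k$ satisfy $\psi_2$ and all nodes on earlier levels satisfy $\psi_1$.
\item $\psi_1\UE\psi_2$ holds if, for some $k$, a node on level $k$ satisfies $\psi_2$ and, for each $j<k$, some path satisfies $\psi_1$ on level $j$ and $\psi_2$ on level $k$.
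\item $GF\forall\psi$ holds if, on infinitely many levels, all nodes satisfy $\psi$.
\item $GF\exists\psi$ holds if, on infinitely many levels, some node satisfies $\psi$.
\end{itemize}
The operators $F\forall$, $G\exists$, $FG\forall$ and $FG\exists$ are obtained from $\UA$, $GF\forall$ and $GF\exists$ using negation.

The \emph{state formulas} of ATL+Sync are built from propositions by Boolean connectives and formulas $\coal\theta$.
The latter say that $A$ has a strategy whose outcome satisfies $\theta$.
The \emph{objective} $\theta$ is a Boolean combination of regular properties and of the four operators above, applied to regular properties.
A \emph{regular property} is an MSO-definable property of a node of the outcome, which may use state formulas as propositions.
Every CTL* formula defines one, so the logic contains ATL*.
A formula is \emph{positive} if no occurrence of $\UE$ is under an odd number of negations within its own objective.

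\begin{remark}
The powerset and bisimulation arguments of~\cite{CD} do not extend to games.
Let the opponent move from the root to $x$ or $y$, both of which lead to $z$.
At $z$, the player chooses at which of its two states to enter a cycle of length two.
Let $p$ hold everywhere except at one state of the cycle.
The player achieves $G\exists p$ by making different choices after $x$ and after $y$.
This becomes impossible once the bisimilar states $x$ and $y$ are merged.
\end{remark}

\begin{theorem}\label{thm:atl}
Model checking is decidable for the positive formulas of ATL+Sync, and finite-memory strategies suffice.
It is $\Pi^0_1$-complete for the formula $\coal\lnot(p\UE q)$, already in two-player turn-based games.
\end{theorem}

\begin{proof}
{\bf Decidability}.
Label the states with the state subformulas, starting from the innermost ones.
It remains to decide $\coal\theta$ at a given state.
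Take $D=T$, and let the root stand for that state.
A set $O\subseteq T^*$ is an outcome if and only if it contains the root, is closed under prefixes, and the directions of the children in $O$ of each of its nodes form a move.
This is an MSO condition.

Push the negations of $\theta$ to the operators.
Let $X,X_1,X_2$ be the sets of nodes of $O$ that satisfy $\psi,\psi_1,\psi_2$.
We translate each literal.
\begin{itemize}
\item $GF\forall\psi$ is $GF\forall(X\cup(T^*\setminus O))$.
The formula $GF\exists\psi$ says that $X$ is infinite, which is MSO-definable.
Both translations can be negated.
\item $\psi_1\UA\psi_2$ is
\[
\exists Z\,\bigl(\Lev(Z)\land Z\cap O\subseteq X_2\land Z^<\cap O\subseteq X_1\bigr).
\]
\item $\lnot(\psi_1\UA\psi_2)$ says that $\psi_2$ fails somewhere on every level, or on every level up to and including one where $\psi_1$ fails somewhere.
With $Y=O\setminus X_2$, this is
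\[
G\exists(Y)\ \lor\ \exists Z\,\bigl(\Lev(Z)\land Z\cap O\not\subseteq X_1\land G\exists(Y\cup Z^>)\bigr).
\]
\item $\psi_1\UE\psi_2$ is
\[
\exists Z\,\bigl(\Lev(Z)\land Z\cap X_2\ne\emptyset\land G\exists(Y\cup Z\cup Z^>)\bigr),
\]
where $Y$ is the set of nodes of $X_1$ that have a descendant in $Z\cap X_2$.
\end{itemize}
All new quantifiers are existential and can be moved to the front.
So Theorem~\ref{thm:main} applies, and a regular set $O$ yields a finite-memory strategy.

{\bf Membership in $\Pi^0_1$}.
Say that level $j$ \emph{clears} level $k>j$ if no $q$-node on level $k$ has a $p$-node on level $j$ as an ancestor.
The objective $\lnot(p\UE q)$ holds if and only if the root does not satisfy $q$ and every level $k\ge1$ is cleared.
Whether level $k$ is cleared depends only on the levels up to $k$.
By K\"onig's lemma, the player wins if and only if the condition can be met up to each finite depth.

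{\bf $\Pi^0_1$-hardness}.
We reduce from the non-halting problem for two-counter machines started with zero counters~\cite{Minsky}.
There are six \emph{actions}: $\mathrm{inc}_c$, $\mathrm{dec}_c$ and $\mathrm{zero}_c$, for $c\in\{1,2\}$.
Each location offers either $\mathrm{inc}_c$, or the pair $\mathrm{dec}_c,\mathrm{zero}_c$, or nothing if it is halting.

After the root, the levels are grouped into \emph{rounds} of thirteen levels, named
\[
s,\ a_1,\dots,a_6,\ k_0,\ n,\ b_1,\ k_1,\ b_2,\ k_2 .
\]
Each state stores the name of its level.
We describe the outcome as a collection of processes.
A process \emph{spawns} another by a move with two successors, one for each of them.
Unless stated otherwise, a node satisfies $p$ and does not satisfy $q$.
The root has one move, whose successors are a clock, two guards, and a controller.
\begin{itemize}
\item In each round, the \emph{clock} spawns a \emph{probe}, which first appears on level $a_1$.
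In that round only, the probe violates $p$ on $a_1,\dots,a_6$ and satisfies $q$ on $k_0$.
\item \emph{Guard} $i\in\{1,2\}$ violates $p$ on every level $b_i$ and satisfies $q$ on every level $k_i$.
\item The \emph{controller} stores the location of the machine.
In each round it spawns one \emph{token}, which first appears on level $n$.
Tokens have a type in $\{0,1,2\}$.
The controller and the tokens are the \emph{participants}.
\end{itemize}

On level $s$, the player chooses an action for each participant, which keeps it for the round.
The controller must take an action offered by its location, or a dummy action $\bot$ if the location is halting.
It updates its location accordingly at the end of the round.
A token of type $c$ cannot take $\mathrm{zero}_c$.
The new token inherits the action of the controller.
It has type $c$ if this action is $\mathrm{inc}_c$, and type $0$ otherwise.
On level $k_0$, the player may \emph{select} any tokens of type $c$ whose action is $\mathrm{dec}_c$.
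A selected token has type $0$ from the next round on.

The participants are labelled as follows.
\begin{itemize}
\item On $a_x$, a participant violates $p$ if and only if it took the $x$th action.
On $k_0$, all participants satisfy $q$.
\item On $b_1$, only the new token violates $p$.
On $k_1$, exactly the selected tokens satisfy $q$.
\item On $b_2$, only the new token satisfies $p$.
On $k_2$, a participant satisfies $q$ if and only if its action is a decrement and it is not selected.
\end{itemize}
Every state has either one move or only singleton moves, so the game is turn-based.
The only levels that contain $q$-nodes are $k_0$, $k_1$ and $k_2$.
We determine when they are cleared.

Because of the current probe, a level $k_0$ can be cleared only by a level $a_x$ of the same round.
So it is cleared if and only if all participants took the same action, and this action is not $\bot$.

Because of guard~1, a level $k_1$ can be cleared only by the level $b_1$ of some round.
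The ancestors of a token before its birth are nodes of the controller.
Hence the only token whose ancestor on that level violates $p$ is the token born in that round.
So $k_1$ is cleared if and only if at most one token is selected.

Because of guard~2, a level $k_2$ can be cleared only by the level $b_2$ of some round.
The only participant whose ancestor on that level satisfies $p$ is the token born in that round.
So $k_2$ is cleared if and only if some token does not satisfy $q$ on it.
When the common action is a decrement, this means that some token is selected.
For any other common action it always holds.

Thus the player wins if and only if, in every round, all participants take one common action other than $\bot$, and exactly one token is selected if this action is a decrement.
The number of tokens of type $c$ then behaves exactly like counter $c$.
In particular, $\mathrm{zero}_c$ can be taken only when this number is zero.
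Hence the player wins if and only if the machine does not halt.
\end{proof}

\section{Exchange of Quantifiers}\label{sec:prefix}

We now allow time and path quantifiers in any order.
A \emph{prefix} $\Q$ is a word over $\{\exists k,\forall k,\exists\pi,\forall\pi\}$, in which each letter binds a new variable.
Time variables $k$ range over $\nat$, and path variables $\pi$ range over the infinite paths of the outcome.
A \emph{matrix} $\mu$ is an MSO formula over $(\nat,<)$ with atoms ``$p$ holds on $\pi$ at time $k$''.
The \emph{synthesis problem for $\Q$} asks, given a game, an initial state and a matrix $\mu$, whether the outcome of some strategy satisfies $\Q\,\mu$.
Time quantifiers at the end of $\Q$ can be moved into $\mu$, so we assume that $\Q$ ends with a path quantifier.

\begin{theorem}\label{thm:prefix}
The synthesis problem for $\Q$ is decidable if $\Q$ belongs to
\[
\text{\rm(a)}\ \ (\exists k+\exists\pi)^*\,\bigl(\varepsilon+(\forall k)^*\,\forall\pi\bigr)
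\qquad\text{or}\qquad
\text{\rm(b)}\ \ (\exists k)^*\,\forall k\,(\exists k)^*\,\exists\pi .
\]
It is undecidable for every other prefix.
\end{theorem}

\begin{proof}
{\bf Class (a)}.
This case is standard; compare~\cite{BMMRV,FHHT}.
Add a dummy $\forall\pi$ if there is none, and move the quantifiers $\forall k$ past it into the matrix.
Encode the values of the existential variables as one infinite word $\alpha$.
Its letter at position $\ell$ tells which time variables equal $\ell$, and gives the states of the existential paths at times $\ell$ and $\ell+1$.
Valid encodings form an $\omega$-regular set.

Take a deterministic parity automaton for the matrix, reading $\alpha$ and $\pi$.
Build an alternating parity automaton that reads $\alpha$ and simulates a play $\pi$.
It stores the state of the game, the state of the deterministic automaton, and the set of existential paths that have coincided with the play so far.
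It chooses existentially a move that contains the next states of all these paths, and then chooses universally a successor in this move.
It accepts $\alpha$ if and only if some strategy has these paths in its outcome and satisfies the matrix on all its paths.
So the suitable words $\alpha$ form an effectively $\omega$-regular set, whose emptiness is decidable.

{\bf Class (b)}.
Move the inner time quantifiers past $\exists\pi$ into the matrix.
We obtain $\exists k_1\dots\exists k_r\,\forall k\,\exists\pi\,\mu$.
Represent $k_1,\dots,k_r$ by sets $Z_1,\dots,Z_r$ with $\Lev(Z_i)$.
Let $Y$ be the set of nodes $x$ that lie on a path of the outcome satisfying $\mu$, where $k$ is the position of $x$ and $k_i$ is the position at which the path meets $Z_i$.
The set $Y$ is MSO-definable, and the requirement is $G\exists(Y)$.
So Theorem~\ref{thm:main} applies.

{\bf The remaining prefixes}.
We claim that every other prefix has one of the following as a subsequence:
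\[
\begin{array}{llll}
(1)\ \forall\pi\,\forall\pi &(2)\ \forall\pi\,\exists\pi &(3)\ \forall k\,\exists\pi\,\exists\pi &(4)\ \forall k\,\exists\pi\,\forall\pi\\
(5)\ \forall k\,\forall k\,\exists\pi &(6)\ \exists\pi\,\forall k\,\exists\pi &(7)\ \forall k\,\exists k\,\forall\pi .
\end{array}
\]
Suppose that $\Q$ avoids all seven.
If $\Q$ contains $\forall\pi$, then this letter is the last one, by (1) and (2).
By (4) and (7), no existential quantifier follows a $\forall k$, so $\Q$ is in class~(a).
If $\Q$ has no universal quantifier, it is also in class~(a).
Otherwise $\Q$ contains $\forall k$ and ends with $\exists\pi$.
It has only one $\forall k$ by (5), and only one $\exists\pi$ by (3) and (6).
So $\Q$ is in class~(b).
Since dummy quantifiers can be added freely, it remains to show that (1)--(7) are undecidable.

{\bf Prefixes (1)--(5)}.
For the first two, undecidability is familiar from synthesis for hyperproperties~\cite{FHLST}.
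We treat all five by reduction from the problem of tiling $\nat\times\nat$~\cite{Berger}.
We may assume that every tile has a compatible upper neighbour.
Let $(a_0,b_0),\dots,(a_{e-1},b_{e-1})$ be the horizontally incompatible pairs of tiles, where we may assume $e\ge1$.

In the game, a spine spawns \emph{column} $c$ on level $ec+1$, for each $c\ge0$.
From the next level on, the column carries tiles chosen by the player, each vertically compatible with the previous one.
A strategy describes a tiling if and only if, for all $c$ and $t$, the tile of column $c$ on level $t$ is horizontally compatible with the tile of column $c+1$ on level $t+e$.

Let $\mathrm{next}$ say that $\pi'$ is the column after the column $\pi$.
Let $\mathrm{ok}$ say that $\pi$ and $\pi'$ are compatible in the sense above.
Let $\mathrm{col}(\pi,k)$ say that $\pi$ is column $\lfloor k/e\rfloor$.
These are matrices, since $e$ is a constant.
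Each of the following holds exactly when the strategy describes a tiling:
\[
\begin{array}{l}
\forall\pi\,\forall\pi'\ (\mathrm{next}\to\mathrm{ok}),\\
\forall\pi\,\exists\pi'\ (\pi\text{ is the spine}\lor(\mathrm{next}\land\mathrm{ok})),\\
\forall k\,\exists\pi\,\exists\pi'\ (\mathrm{col}(\pi,k)\land\mathrm{next}\land\mathrm{ok}),\\
\forall k\,\exists\pi\,\forall\pi'\ (\mathrm{col}(\pi,k)\land(\mathrm{next}\to\mathrm{ok})),\\
\forall k\,\forall t\,\exists\pi\ \bigl[(\mathrm{col}(\pi,k)\land\pi\text{ does not carry }a_{k\bmod e}\text{ at }t)\\
\qquad\qquad\quad\lor\ (\mathrm{col}(\pi,k+e)\land\pi\text{ does not carry }b_{k\bmod e}\text{ at }t+e)\bigr].
\end{array}
\]

{\bf Prefix (6)}.
We reduce from the halting problem for two-counter machines, using the bounded-space argument known for lossy machines~\cite{RMayr}.
The root branches into a \emph{control path}, on which the player writes any word, and a spine.
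The spine spawns one \emph{pointer} on each later level.
The player may make a pointer \emph{fire}, at most once, on a level after its birth.

The matrix says that $\pi$ is the control path and spells a sequence of blocks.
A block is a separator followed by a nonempty sequence of \emph{cells} $(x,y)\in\{0,1,2\}^2$.
The separators spell infinitely many repetitions of the following pattern: the symbol \emph{restart}, then a sequence of instructions leading from the initial location to a halting one.
The cells of a block depend on its separator.
\begin{itemize}
\item After \emph{restart}, all cells have $y=0$.
\item After $\mathrm{inc}_c$, one cell is $(0,c)$ and all others have $x=y$.
\item After $\mathrm{dec}_c$, one cell is $(c,0)$ and all others have $x=y$.
\item After $\mathrm{zero}_c$, all cells have $x=y\ne c$.
\end{itemize}
The matrix has one more requirement.
If $\pi$ has a cell $(x,y)$ at time $k$, outside the first block, then $\pi'$ is a pointer that fires at time $k$.
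Moreover, this pointer was born at the position of a cell $(x',y')$ of the previous block with $y'=x$.

Suppose that $\exists\pi\,\forall k\,\exists\pi'$ holds for this matrix.
Each pointer fires at most once, so the cells of each block are mapped injectively to those of the previous block.
The lengths of the blocks are therefore eventually constant, and from then on these maps are bijections.
After a later restart, the numbers of cells with $y=1$ and with $y=2$ follow an exact halting computation.
Conversely, if the machine halts, the player repeats its computation forever, using blocks of one sufficiently large length.

{\bf Prefix (7)}.
The objective $\lnot(p\UE q)$ of Theorem~\ref{thm:atl} is equivalent to
\[
\forall k\,\exists j\,\forall\pi\ \bigl(\lnot q(\pi,k)\lor(j<k\land\lnot p(\pi,j))\bigr).\qedhere
\]
\end{proof}

\begin{remark}
The closest earlier classification is the one for HyperQPTL in~\cite{FHHT}, where the quantifiers range over sets of times instead of single times.
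That paper states, in its Section~4.1, that realizability is decidable for formulas without universal path quantifiers.
A time is a special case of a set of times.
So the reduction for prefix (3) conflicts with that statement if universal set quantifiers may precede the path quantifiers.
Nothing here relies on it.
\end{remark}

The until and release operators of ATL have the following meanings:
\begin{align*}
&\exists\sigma\,\forall\pi\,\exists k\,\forall j\ \bigl(\psi(\pi,k)\land(j<k\to\varphi(\pi,j))\bigr),\\
&\exists\sigma\,\forall\pi\,\forall k\,\exists j\ \bigl(\psi(\pi,k)\lor(j<k\land\varphi(\pi,j))\bigr).
\end{align*}
Following~\cite{CD}, reorder the quantifiers in all ways that keep $\sigma$ before $\pi$ and $k$ before $j$.
This gives six operators of each kind.

\begin{corollary}
Model checking is undecidable for the release operator with the order $\exists\sigma\,\forall k\,\exists j\,\forall\pi$.
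It is decidable for the logic built from the other eleven operators.
\end{corollary}

\begin{proof}
The first operator is the objective used for prefix (7), with $\varphi=\lnot p$ and $\psi=\lnot q$.
In the other eleven, the time quantifiers between $\exists\sigma$ and $\forall\pi$ form a word in $\exists^*\forall^*$.
By the construction for class (a), the values of the time variables bound before $\exists\sigma$ for which the rest of the formula holds form an effectively $\omega$-regular set.
The remaining quantifiers are then decided by B\"uchi's theorem~\cite{Thomas97}.
Nested formulas are handled by labelling the states.
\end{proof}

\section{Conclusion}

Synchronization and its absence can be combined with the full power of MSO, provided that the sets being synchronized are chosen existentially.
This suffices for synthesis, and Theorems~\ref{thm:atl} and~\ref{thm:prefix} show where decidability ends.

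Two questions remain open.
First, we have not determined the complexity of Theorem~\ref{thm:main} in terms of the automaton.
Our procedure calls VASS reachability, and a direct bound on the length of loops may give an elementary algorithm.
Second, our synchronization operators are evaluated at the root of the outcome, and nesting goes through a new strategy quantifier.
We do not treat objectives that require synchronization below infinitely many nodes of one outcome.

\end{document}
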